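\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\a{\alpha}\def\g{\gamma}\def\d{\delta}\def\l{\lambda}
\def\la{\langle}\def\ra{\rangle}
\def\RR{\mathbb R}\def\TT{\mathbb T}\def\ZZ{\mathbb Z}
\def\CB{\mathcal B}\def\CO{\mathcal O}\def\CW{\mathcal W}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Summability of orthogonal expansions]{Ces\`aro summability and Lebesgue constants of orthogonal expansions associated with root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expansions in the Jacobi polynomials of an arbitrary root system, ordered by degree, are studied in the uniform norm. The growth exponent of the Lebesgue constants is determined for all nonnegative multiplicities. Uniform Ces\`aro summability is characterized in rank two and on simply connected compact symmetric spaces. Besides a critical index, there is an obstruction that no order of summation removes. As a consequence, Fej\'er's theorem fails for orthogonal expansions with respect to Lebesgue measure on a convex body in every dimension $d\ge3$.
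\end{abstract}

\maketitle

\section{Introduction}

Fej\'er's theorem has a counterpart for each classical family of orthogonal polynomials: the Ces\`aro $(C,\d)$ means of a continuous function converge uniformly once $\d$ exceeds a critical index. This holds on the interval \cite{Sz}, the ball and the simplex \cite{DX}, the cube \cite{LX} and the parabolic biangle \cite{CFX}. These results rest on closed formulas for kernels or on product formulas, and little is known without them.

Our starting point is the pair of weight functions
\begin{align*}
W_{a,b,\g}(u,v)&=(1-u+v)^a(1+u+v)^b(u^2-4v)^\g,\\
\CW_{a,b,\g}(x,y)&=|x-y|^{2a+1}|x+y|^{2b+1}(1-x^2)^\g(1-y^2)^\g .
\end{align*}
The first, due to Koornwinder \cite{K}, is defined on a region bounded by two lines and a parabola. The second was introduced on $[-1,1]^2$ by Xu \cite{X}, who found closed formulas for the reproducing kernels when $\g=\pm\frac12$ and estimated the Lebesgue constants when $\g=-\frac12$. Let $a,b,\g\ge-\frac12$, and put
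\begin{equation}\label{k2}
a_*=\max\{a,b\},\qquad \kappa=a_*+\g+\max\{a_*,\g\}+\tfrac32 .
\end{equation}
For both families we show that the Lebesgue constants grow like $n^\kappa$, up to logarithms when $a_*=\g$. We also show that the $(C,\d)$ means converge uniformly for every continuous function if and only if
$$\d>\kappa\qquad\hbox{and}\qquad a_*<0 .$$
The second condition does not involve $\d$. When it fails, the Abel means and all smoothly truncated sums are unbounded as well. It follows that no Ces\`aro method works for Lebesgue measure on the convex body $\{(s,y)\in\RR\times\RR^{d-1}:|s|+|y|\le1\}$, $d\ge3$.

These are special cases of our main result, Theorem \ref{main}, which concerns the Heckman--Opdam polynomials \cite{HS,O} of any root system. A notion of degree is the support function of a polytope $\CO$. Two numbers $\kappa$ and $\tau$, defined in \eqref{kt}, count roots against the faces of $\CO$. The Lebesgue constants grow with exponent $\kappa$, and the $(C,\d)$ means are bounded if $\d>\kappa$ and $\tau<1$. Conversely, boundedness forces $\d>\kappa$ and $\tau_1<1$, where $\tau_1$ is defined like $\tau$ but uses only edges. The two conditions agree in rank two, and in every rank when all multiplicities are at least $\frac12$. We do not close the gap between them for small multiplicities in higher rank, and we do not always identify the logarithmic factors.

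Related results were known where the polynomials are explicit: for ordinary Fourier series, for products of systems of rank one \cite{LX}, and for compact Lie groups \cite{GT,Tr}. For general multiplicities, the recent work known to us treats mean convergence in rank one \cite{A}, and uniform bounds and smooth multipliers for the Dunkl kernel \cite{L,CLWW}.

In place of a closed formula, we reduce each part of the spectrum to a smaller root system. The reduction combines the intertwining relations of Cherednik \cite{C} and Knop--Sahi \cite{KS} with a limit theorem in the manner of Helson--Lowdenslager \cite{HL}. Smooth kernels are localized by finite propagation speed, as in \cite{CGT}; compare \cite{DH}. The lower bounds use the idea of anti-locality \cite{SG}.

Section 2 contains the preliminaries. The reduction to smaller root systems is carried out in Section 3 and applied to the wave operator in Section 4. The results on orthogonal expansions are stated and proved in Section 5.

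\section{Preliminaries on orthogonal polynomials}

The first subsection constructs the polynomials, and the second introduces the degree. Positive constants $c,C$ may depend on fixed data, but never on $n$ or on the scales $L,T$.

\subsection{Jacobi polynomials of a root system}
Let $V$ be a Euclidean space of dimension $r$. Let $R\subset V$ be a crystallographic root system, not necessarily reduced or spanning, with positive roots $R_+$, Weyl group $G$, and $\a^\vee=2\a/|\a|^2$. Let $k_\a\ge0$ be $G$-invariant, with $k_{2\a}=0$ if $2\a\notin R$. Fix a lattice $X\supset R$ of rank $r$ with $\la X,\a^\vee\ra\subset\ZZ$. On $\TT=V/2\pi X^*$, with normalized measure, put $e^\l(x)=e^{i\la\l,x\ra}$ and
$$\Delta=\prod_{\a\in R_+}|1-e^\a|^{k_\a}.$$
Norms and inner products of functions refer to $L^2(\Delta^2dx)$ unless stated otherwise.

The hyperplanes $H=\{\la\cdot,\a^\vee\ra=j\}$, $j\in\ZZ$, are called walls, and the components of their complement are called alcoves. The reflection $s_H=s_{\a,j}$ acts unitarily on functions by $e^\l\mapsto e^{s_H\l}$, that is, $s_Hf(x)=e^{j\a}(x)f(s_\a x)$.

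For generic $u\in V$, order $X$ by distance from $u$ and orthogonalize the exponentials. This gives polynomials $E^u_\l=e^\l+\cdots$. Consider the Cherednik operators
\begin{equation}\label{Y}
Y^u_v=-i\partial_v+\sum_{\a\in R_+}k_\a\la\a,v\ra
\Big(\frac{1-s_{\a,j_\a}}{1-e^{-\a}}-\frac12\Big),\qquad j_\a=\lfloor\la u,\a^\vee\ra\rfloor .
\end{equation}
They are symmetric, since
$$\Delta Y^u_v\Delta^{-1}=-i\partial_v-\sum_{\a\in R_+} k_\a\la\a,v\ra(1-e^{-\a})^{-1}s_{\a,j_\a}.$$
Summing the geometric series in \eqref{Y} shows that they are triangular for our order. Hence
$$Y_v^uE^u_\l=\la z_\l^u,v\ra E^u_\l,\qquad
z^u_\l=\l+\frac12\sum_{\a\in R_+}k_\a\sgn\la\l-u,\a\ra\,\a .$$
The map $\l\mapsto z^u_\l-\l$ is monotone, so the $z^u_\l$ are distinct. Thus $E_\l^u$ depends only on the alcove of $u$.

For an indivisible root $\a$, let $k_{\a,j}=k_\a+2k_{2\a}$ if $j$ is even and $k_{\a,j}=k_\a$ if $j$ is odd. The next lemma is a form of the intertwining relations in \cite{C,KS}.

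\begin{lem}\label{cross}
Let $u,u'$ be separated by the single wall $H=\{\la\cdot,\a^\vee\ra=j\}$, with $\a$ indivisible. Suppose that $\la\cdot,\a^\vee\ra>j$ at $u$ and at $\l$. Put $c_H=k_{\a,j}/(\la z^u_\l,\a^\vee\ra-j)$. Then $z_\l^{u'}=z_\l^u$, $0\le c_H<1$, and
$$E^{u'}_\l=(1+c_Hs_H)E^u_\l,\qquad \|E_\l^{u'}\|^2=(1-c_H^2)\|E^u_\l\|^2 .$$
\end{lem}

\begin{proof}
Write $E=E^u_\l$ and $z=z^u_\l$. Since $\l\notin H$, we have $z_\l^{u'}=z$. The number $\beta=\la z,\a^\vee\ra-j$ is at least $1$, because $z-\l$ lies in the closed Weyl chamber of $\l-u$.

We have $s_HE=E^{s_Hu}_{s_H\l}$, so $s_HE$ is an eigenfunction of $Y^{u'}$ with eigenvalue $s_Hz=z-\beta\a$. Also $Y_v^{u'}=Y_v^u+k_{\a,j}\la\a,v\ra s_H$ by \eqref{Y}. Therefore $(1+c_Hs_H)E$ is an eigenfunction of $Y^{u'}$ with eigenvalue $z$. Its coefficient of $e^\l$ is $1$, since $|s_H\l-u|>|\l-u|$, so it equals $E_\l^{u'}$. It is orthogonal to $s_HE$. This gives $\la E,s_HE\ra=-c_H\|E\|^2$ and the formula for the norm.
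\end{proof}

From now on $0<\la u,\a^\vee\ra<1$ for $\a\in R_+$, and we drop $u$ from the notation. The $E_\l$ are the nonsymmetric polynomials of \cite{O}. Put $p_\l=E_\l/\|E_\l\|$ and $\phi(Y)p_\l=\phi(z_\l)p_\l$. The span of the exponentials with frequency in $\conv(G\l)$ is invariant under \eqref{Y}, so it contains $p_\l$. Note also that $|\l|\le|z_\l|$.

Move the center along a segment from a point near $\l$, where the polynomial is $e^\l$, to $u$. Lemma \ref{cross} shows that $p_\l$ has nonnegative coefficients, whence
\begin{equation}\label{pos}
|p_\l(x)|\le p_\l(0),\qquad |p_\l(x)-p_\l(0)|\le|x|\,|\l|\,p_\l(0).
\end{equation}
It also gives, with $\a$ running over the indivisible roots,
\begin{equation}\label{eval}
p_\l(0)^2=\frac1{\|1\|^2}\prod_\a\ \prod_{0<j<\la\l-u,\a^\vee\ra}
\frac{j+\la z_\l-\l,\a^\vee\ra+k_{\a,j}}{j+\la z_\l-\l,\a^\vee\ra-k_{\a,j}} .
\end{equation}
In particular, $p_\l(0)^2\asymp\prod_{\a\in R_+}(1+|\la\l,\a\ra|)^{2k_\a}$.

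\subsection{Degree and faces}
Suppose that $R$ spans $V$. Fix $\xi\in X^*$ whose orbit spans $V$, and put
$$\CO=\conv(G\xi),\qquad N(z)=\max_{v\in\CO}\la z,v\ra .$$
The degree of $e^\l$ is the integer $N(\l)$. As $N$ is linear on Weyl chambers, $N(z_\l)-N(\l)$ is constant. The polynomials of degree at most $n$ are spanned by the $p_\l$ with $N(\l)\le n$. Let $\proj_n$ be the orthogonal projection onto the span of the $p_\l$ with $N(\l)=n$. It commutes with $G$. On invariant functions, $\sum\proj_nf$ is the expansion in Heckman--Opdam Jacobi polynomials.

For a face $F$ of $\CO$, including $\CO$ itself, let $V_F$ be the linear space parallel to $F$. Regarding roots as linear functions, define
\begin{equation}\label{kt}
\kappa(F)=\sum_{\substack{\a\in R_+\setminus V_F\\ \a\not\equiv0\text{ on }F}}k_\a,\qquad
\tau(F)=\sum_{\substack{\a\in R_+\setminus V_F\\ \a\text{ not constant on }F}}k_\a .
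\end{equation}
Let $\kappa$ and $\tau$ be the maxima over all faces, and let $\tau_1$ be the maximum of $\tau(F)$ over the edges. Then $\tau_1\le\tau\le\kappa$. Let $s$ be the largest number of faces in a chain all of whose members satisfy $\kappa(F)=\kappa$.

We recall the standard description of the faces. For $\eta\ne0$ let $R_\eta=R\cap\eta^\perp$. The face $F$ on which $\la\eta,\cdot\ra$ is maximal is the convex hull of one orbit of the Weyl group of $R_\eta$. Consequently $R_\eta=R'\sqcup R''$, where $R'$ spans $V'=V_F$ and $R''\perp F$. Moreover, $F=\zeta+\CO'$, where $\zeta\perp R_\eta$ and $\CO'\subset V'$ is an orbit polytope of $R'$.

Write $z=z^0+z'$ with $z'\in V'$ and $z^0\in V^0=V'^\perp$. For $z$ in a small cone about $\eta$,
\begin{equation}\label{Nsplit}
N(z)=\la z,\zeta\ra+N'(z'),
\end{equation}
where $N'$ is the support function of $\CO'$. Primes will indicate objects attached to $R'$, $V'$ and the projection $X'$ of $X$. The corresponding torus $\TT'$ is a subtorus of $\TT$.

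\section{Reduction to root subsystems}

We first estimate the kernels of smooth multipliers, and then compare the polynomials of $R$ with those of $R_\eta$. In this section $R$ need not span $V$.

\subsection{Smooth multipliers}
For $\mu=(\mu_\a)_{\a\in R_+}$ with $\mu_\a\ge1$, put
$$\Delta_\mu=\prod_{\a\in R_+}\big(|1-e^\a|+\mu_\a^{-1}\big)^{k_\a},\qquad \omega_\mu=\Delta/\Delta_\mu .$$
We write $\Delta_L,\omega_L$ when all $\mu_\a=L$. Let $d(x,y)$ be the distance between the orbits $Gx$ and $Gy$ in $\TT$, and let
$$\Phi_L(x,y)=L^r(1+Ld(x,y))^{-M}.$$
The exponent $M$ is arbitrarily large and may change from line to line. A \emph{bump of scale $L$} is a function $\phi$ supported in $|z|\le CL$ with $|\partial^\beta\phi|\le C_\beta L^{-|\beta|}$ for all $\beta$. Finally, let
$$\Omega_L=\{x:|1-e^\a(x)|\ge c/L\hbox{ for all }\a\in R\}.$$
On this set $\Delta\asymp\Delta_L$.

\begin{lem}\label{nik}
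Let $f$ have frequencies in $|\l|\le CL$, and let $\varpi>0$ be continuous with $\varpi(x)\le C(1+L|x-y|)^C\varpi(y)$. If the constant $c$ defining $\Omega_L$ is small enough, then there is a ball $B$ of radius $1/L$ such that
$$\max(\varpi|f|)^2\le CL^r\int_{B\cap\Omega_L}\varpi^2|f|^2\,dx .$$
\end{lem}

\begin{proof}
The function $f$ is reproduced by convolution with a rapidly decreasing kernel of scale $1/L$, so $\varpi|\nabla f|\le CL\max\varpi|f|$. Hence $\varpi|f|$ is comparable to its maximum on a ball of radius $c'/L$. For small $c$, half of this ball lies in $\Omega_L$.
\end{proof}

\begin{lem}\label{smooth}
The operator $e^{iY_v}$ moves supports by at most $|v|$ in the distance $d$. If $\phi$ is a bump of scale $L\geq1$, then the kernel of $\phi(Y)$ satisfies
\begin{equation}\label{K}
|K_\phi(x,y)|\le \frac{C\,\Phi_L(x,y)}{\Delta_L(x)\Delta_L(y)} .
\end{equation}
\end{lem}

\begin{proof}
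For a $G$-invariant function $\varphi$ we have $[Y_v,\varphi]=-i\partial_v\varphi$. So $f_t=e^{itY_v}f$ satisfies
$$\frac d{dt}\int\varphi|f_t|^2\Delta^2=-\int(\partial_v\varphi)|f_t|^2\Delta^2 ,$$
first for polynomial and then for Lipschitz $\varphi$. Taking $\varphi=\exp(\sigma d(\cdot,\operatorname{supp}f))$, applying Gronwall's inequality and letting $\sigma\to\infty$ proves the first claim.

Fix $x$ and put $\varpi=1+Ld(x,\cdot)$. Splitting $f$ into dyadic shells about $Gx$ gives
$$\|\varpi^{-M}e^{iY_v}f\|\le C(1+L|v|)^M\|\varpi^{-M}f\| .$$
By Fourier inversion, $\phi(Y)$ is uniformly bounded in this weighted norm. Lemma \ref{nik}, with the weight $\Delta_L\varpi^{-M}$, now gives
$$\Delta_L(x)|\phi(Y)f(x)|\le CL^{r/2}\|\varpi^{-M}f\| .$$
Thus $\|\varpi^MK_\phi(x,\cdot)\|\le CL^{r/2}/\Delta_L(x)$. A second application of Lemma \ref{nik} gives \eqref{K}.
\end{proof}

\subsection{Comparison with a subsystem}
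Fix $\eta\ne0$. A superscript $\eta$ indicates the system $R_\eta$ on the same torus $\TT$, with the same $u$. Choose a ball $B_\eta$ about $\eta$ so small that, on the closed complex ball of twice the radius, $\operatorname{Re}\la z,\a\ra>0$ whenever $\la\eta,\a\ra>0$. When $R$ spans $V$, we also require \eqref{Nsplit} on $B_\eta$.

Let $L$ be large, and put $\rho_\eta=\frac12\sum_{\la\a,\eta\ra>0}k_\a\a$, which is orthogonal to $R_\eta$. If either $z_\l$ or $z_\l^\eta+\rho_\eta$ lies in $LB_\eta$, then the two are equal.

\begin{lem}\label{szego}
Let $D=\prod_{\la\a,\eta\ra>0}(1-e^{-\a})^{k_\a}$. As $t\to\infty$, $DE_\l^{u-t\eta}\to E_\l^\eta$ in $L^2((\Delta^\eta)^2)$.
\end{lem}

\begin{proof}
Note that $|D|\Delta^\eta=\Delta$. Exponentials with different values of $\la\cdot,\eta\ra$ are orthogonal in $L^2((\Delta^\eta)^2)$, whose norm we denote by $\|\cdot\|_\eta$. In particular, $E^\eta_\l$ involves only frequencies in $\l+\eta^\perp$.

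The polynomial $E=E_\l^{u-t\eta}$ has least norm among the sums of $e^\l$ and a combination of the $e^\mu$ with
$$|\mu-u|^2-|\l-u|^2+2t\la\mu-\l,\eta\ra<0 .$$
Each $\mu$ with $\la\mu-\l,\eta\ra<0$ is admitted for large $t$. For large $t$ no $\mu$ with $\la\mu-\l,\eta\ra>0$ is admitted, since only finitely many are admitted initially. On $\l+\eta^\perp$ the condition does not depend on $t$. Taking the part of $DE$ with frequencies in $\l+\eta^\perp$, we obtain $\la DE,E_\l^\eta\ra_\eta=\|E_\l^\eta\|_\eta^2$ for large $t$.

Now let $Q$ be a Taylor polynomial of $\prod_{\la\a,\eta\ra>0}(1-\varrho e^{-\a})^{-k_\a}$, where $\varrho<1$. Then $QE^\eta_\l$ is a competitor for large $t$. We can make $DQ$ tend to $1$ boundedly almost everywhere, so $\limsup\|DE\|_\eta\le\|E_\l^\eta\|_\eta$. The two facts give the convergence.
\end{proof}

\begin{lem}\label{jost}
There are functions $b_w(x,z)$, $w\in G$, holomorphic in $z$ on $L$ times the doubled complex ball and bounded there uniformly in $L$ and $x\in\Omega_L$, such that
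$$(\Delta p_\l)(x)=\sum_{w\in G}b_w(x,z_\l)\,(\Delta^\eta p_\l^\eta)(wx)$$
for $z_\l\in LB_\eta$ and almost every $x\in\Omega_L$.
\end{lem}

\begin{proof}
For generic $u$, the ray $u-t\eta$ crosses walls $H_1,H_2,\dots$ one at a time. Write $H_l=\{\la\cdot,\a_l^\vee\ra=j_l\}$ with $\a_l$ indivisible and $\la\a_l,\eta\ra>0$. Then $j_l\le0$ and $1+|j_l|\asymp l$. On the vector $(f(wx))_{w\in G}$, the operator $s_{H_l}$ acts by a unitary matrix $\Sigma_l(x)$. It is the product of the diagonal matrix with entries $e^{j_l\a_l}(wx)$ and a permutation matrix depending only on $\a_l$.

Put $c_l(z)=k_{\a_l,j_l}/(\la z,\a_l^\vee\ra-j_l)$ and $A_l=-c_l\Sigma_l$. By Lemma \ref{cross}, the vector of $p_\l$ is obtained from the vector of the normalized polynomial beyond $H_m$ by applying
$$\prod_{l=1}^m(1-c_l^2)^{-1/2}(1+A_l),\qquad z=z_\l .$$
In view of Lemma \ref{szego}, it suffices to show that these products converge uniformly and boundedly for $x\in\Omega_L$ and complex $z$.

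We have $|c_l|\le C/(L+l)$, so the scalar factors are harmless. Let $Q_l=\sum_{m\ge l}A_m$. Sum by parts for each root separately, treating $k_\a$ and $k_{2\a}$ separately. This gives
$$\|Q_l\|\le \frac{C}{(L+l)\min_\a|1-e^\a(x)|}\le\frac{CL}{L+l}.$$
Choose $C_1$ so that $\|Q_l\|\le\frac12$ for $l\ge C_1L$. The factors with $l<C_1L$ have a bounded product. For the others,
$$1+A_l=(1+Q_l)\big[1+(1+Q_l)^{-1}A_lQ_{l+1}\big](1+Q_{l+1})^{-1}.$$
The outer factors telescope, and $\sum\|A_lQ_{l+1}\|\le C$.
\end{proof}

For a real bump $\phi$ of scale $L$ supported in $LB_\eta$, define $\CB_\phi$ by $\CB_\phi p_\l^\eta=\phi(z_\l)p_\l$. Its kernel is $\CB_\phi(x,y)=\sum_\l\phi(z_\l)p_\l(x)\overline{p_\l^\eta(y)}$.

\begin{prop}\label{B}
For all $x,y\in\TT$,
$$|\CB_\phi(x,y)|\le\frac{C\,\Phi_L(x,y)}{\Delta_L(x)\Delta_L^\eta(y)} .$$
\end{prop}

\begin{proof}
For $x\in\Omega_L$, Cauchy's estimates show that $\phi\,b_w(x,\cdot)$ is a bump of scale $L$, uniformly in $x$. Lemma \ref{jost}, together with \eqref{K} for $R_\eta$, gives the estimate for almost every such $x$. For fixed $y$ the kernel is a polynomial in $x$ with frequencies $O(L)$. Lemma \ref{nik}, with the weight $\Delta_L(x)(1+Ld(x,y))^M$, extends the estimate to all $x$.
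\end{proof}

\section{The wave operator}

In this section $R$ spans $V$. We decompose $e^{itN(Y)}$ along chains of faces of $\CO$, and then estimate its norm on $C(\TT)$.

\subsection{Decomposition along faces}
Put $f^*(x)=\max_w|f(wx)|$. For a finite positive measure $\nu$ on $V$, we write $U\prec(\mu,\nu)$ if
$$(\Delta|Uf|)(x)\le\sum_{w\in G}\omega_\mu(wx)\int(\omega_\mu\Delta f^*)(wx+h)\,d\nu(h)$$
for all polynomials $f$. Since $\Delta\le\Delta_\mu$, this implies
\begin{equation}\label{norm}
\|U\|_{C(\TT)\to C(\TT)}\le C\int\prod_{\a\in R_+}\big(1+\mu_\a|\la\a,h\ra|\big)^{k_\a}d\nu(h).
\end{equation}
For a subspace $Z\subset V$, let $\nu_L^Z$ be the measure $L^{\dim Z}(1+L|h|)^{-M}dh$ on $Z$. Let $\epsilon_v$ be the unit mass at $v$. Thus \eqref{K} gives $\phi(Y)\prec(L,C\nu^V_L)$.

Let $\eta,F,\zeta,R'$ be as in Section 2.2. An operator $U'$ on $\TT'$ acts on functions on $\TT$ along the cosets $y^0+\TT'$, $y^0\in V^0$. In this sense $Y_v^\eta=Y_v'$ for $v\in V'$, because $R''\perp V'$. Let $\mathsf T_vf=f(\cdot+v)$.

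\begin{lem}\label{comp}
If $U'\prec(\mu',\nu')$ on $\TT'$ and $\mu'_\a\le L$, then
$$\CB_\phi\mathsf T_{t\zeta}U'\CB_{\tilde\phi}^*\prec(\mu,\;C\nu_L^V*\epsilon_{t\zeta}*\nu'),$$
where $\mu=\mu'$ on $R'$ and $\mu_\a=L$ otherwise.
\end{lem}

\begin{proof}
The factor of $\Delta^\eta$ that comes from $R''$ is invariant under $G'$ and under translation by the span of $F$. So the inequality for $U'$ remains valid with $\Delta^\eta$ in place of $\Delta'$. The translation by $t\zeta$ commutes with $G'$ and preserves $\Delta^\eta$ and $\omega'_{\mu'}$. By Proposition \ref{B},
\begin{align*}
(\Delta|\CB_\phi f|)(x)&\le C\omega_L(x)\sum_w\int(\Delta^\eta|f|)(wx+h)\,d\nu_L^V(h),\\
(\Delta^\eta|\CB_{\tilde\phi}^*f|)(y)&\le C\int(\omega_L\Delta f^*)(y+h)\,d\nu_L^V(h).
\end{align*}
The last bound is $G$-invariant. Compose the three inequalities, and use at both ends
$$\omega_L(y)\,\omega'_{\mu'}(y+h)\le C(1+L|h|)^C\omega_\mu(y).$$
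This holds root by root. Indeed, if $\sigma=|1-e^\a(y)|$ and $\sigma_1=|1-e^\a(y+h)|$, then $\sigma_1\le C(1+L|h|)(\sigma+1/L)$, and so
$$\frac\sigma{\sigma+1/L}\cdot\frac{\sigma_1}{\sigma_1+1/\mu_\a}\le C(1+L|h|)\frac\sigma{\sigma+1/\mu_\a}.$$
The powers of $1+L|h|$ are absorbed by $M$, and $\nu_L^V*\nu_L^V\le C\nu_L^V$.
\end{proof}

Fix a smooth radial function $\psi$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Let $L_*$ be a sufficiently large constant. All scales below are powers of $2$.

\begin{prop}\label{wave}
Let $L\ge1/T\ge L_*$ and $|t|\le CT$. Then $e^{itN(Y)}\psi(Y/L)$ is a finite sum of operators $U$, each attached to a chain of faces and scales
$$\CO=F_0\supsetneq\dots\supsetneq F_q,\qquad L=L_0\ge L_1\ge\dots\ge L_{q+1}\ge1,\qquad L_{q+1}\le1/T .$$
Boundedly many operators are attached to each chain and set of scales, and
$$U\prec\big(\mu,\ CTL_{q+1}\,\epsilon_{t\zeta_q}*\nu_{L_1}^{V_0}*\dots*\nu_{L_{q+1}}^{V_q}\big).$$
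Here $V_l=V_{F_l}$, $V_{q+1}=0$, $\zeta_q$ is the component of $F_q$ orthogonal to $V_q$, and $\mu_\a=L_{l+1}$ for $\a\in V_l\setminus V_{l+1}$. The same conclusion holds for $(e^{itN(Y)}-1)\psi(Y/L)$ when $L_*\le L\le1/T$.
\end{prop}

\begin{proof}
We prove both statements by induction on $r$, without assuming $\xi\in X^*$. If $r=0$, the first operator is $1$ and we take $L_1=1/T$, while the second is $0$.

Let $r\ge1$. Write $\psi(z)-\psi(2z)$ as a finite sum of smooth functions supported inside balls $B_\eta$, on which we may assume $|z'|\le1$. Let $\phi$ be one of them, dilated to scale $L_1>L_*$. Choose a bump $\tilde\phi$ supported in $L_1B_\eta$ and equal to $1$ on the support of $\phi$. By \eqref{Nsplit}, with $\theta=e^{it\la\rho_\eta,\zeta\ra}$,
\begin{align}
e^{itN(Y)}\phi(Y)&=\theta\,\CB_\phi\mathsf T_{t\zeta}\big[e^{itN'(Y')}\psi(Y'/L_1)\big]\CB^*_{\tilde\phi},\label{id1}\\
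(e^{itN(Y)}-1)\phi(Y)&=(e^{itY_\zeta}-1)\phi(Y)\label{id2}\\
&\quad+\theta\,\CB_\phi\mathsf T_{t\zeta}\big[(e^{itN'(Y')}-1)\psi(Y'/L_1)\big]\CB^*_{\tilde\phi}.\notag
\end{align}

For the second statement, split $\psi(Y/L)$ into $\psi(Y/L_*)$ and pieces $\phi(Y)$ with $L_*<L_1\le L$. The first part contributes an operator whose kernel is $O(T)$; it is attached to $q=0$, $L_1=1$. To the other pieces apply \eqref{id2}. Its first term is $TL_1$ times a bump, so Lemma \ref{smooth} applies with $q=0$. Its second term is covered by the induction hypothesis and Lemma \ref{comp}.

For the first statement, write the operator as
$$\psi(TY)+(e^{itN(Y)}-1)\psi(TY)+e^{itN(Y)}\big[\psi(Y/L)-\psi(TY)\big].$$
Lemma \ref{smooth} applies to the first term, with $L_1=1/T$. The second term has just been treated. Split the third into pieces with $1/T<L_1\le L$, and use \eqref{id1}, the induction hypothesis and Lemma \ref{comp}.
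\end{proof}

\subsection{The norm}
\begin{cor}\label{wavenorm}
For $L\ge1/T\ge L_*$ and $|t|\le CT$, the norm of $e^{itN(Y)}\psi(Y/L)$ on $C(\TT)$ is at most
$$C(LT)^\kappa(\log2LT)^{s-1}\cdot\begin{cases}1,&\tau<1,\\ T^{1-\tau}(\log 1/T)^r,&\tau\ge1.\end{cases}$$
\end{cor}

\begin{proof}
Consider one term $U$. For $0\le l\le q$, factor $L_l/L_{l+1}=g_l'g_l''$, where
$$g_l'=\frac{\max\{L_l,1/T\}}{\max\{L_{l+1},1/T\}} .$$
Then $g_l',g_l''\ge1$, $\prod g_l'=LT$ and $\prod g_l''=1/(TL_{q+1})$.

In \eqref{norm} we have $h=t\zeta_q+\sum h_j$ with $h_j\in V_j$. Let $\a\in V_{i-1}\setminus V_i$, so that $\mu_\a=L_i$. Up to the integrable factor $\prod(1+L_{j+1}|h_j|)$, the quantity $1+\mu_\a|\la\a,h\ra|$ is bounded by a constant times the largest of the following numbers:
\begin{itemize}
\item $1$;
\item $\max\{1,L_iT\}=\prod_{l\ge i}g'_l$, if $\la\a,\zeta_q\ra\ne0$;
\item $L_i/L_{j+1}=\prod_{l=i}^jg_l'g_l''$, if $j\ge i$ and $\a\not\perp V_j$.
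\end{itemize}
In the second case $\a$ does not vanish identically on any $F_l$. In the third it is not constant on $F_l$ for $l\le j$. In both cases $\a\notin V_l$ for $l\ge i$. Multiplying over the roots and including the factor $TL_{q+1}$, we get
$$\|U\|\le C\prod_{l=0}^q(g_l')^{\kappa(F_l)}(g_l'')^{\tau(F_l)-1}.$$
Now sum over the dyadic numbers $g_l'$ with product $LT$, and over the $g_l''$ with product at most $1/T$.
\end{proof}

\section{Fourier orthogonal expansions}

The first subsection states the main results and proves the upper bounds. The lower bounds are proved in the second. The third treats particular weight functions.

\subsection{Lebesgue constants and Ces\`aro means}
For a real sequence $m$, let $\Lambda(m)$ be the norm of $\sum m(j)\proj_j$ on $C(\TT)$. Let $\Lambda_0(m)$ be the $L^1(\Delta^2)$ norm of the kernel at the origin,
$$K(y)=\sum_\l m(N(\l))\,p_\l(0)\overline{p_\l(y)} .$$
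This kernel is $G$-invariant. Hence the norm of the operator on invariant continuous functions lies between $\Lambda_0(m)$ and $\Lambda(m)$.

The $(C,\d)$ means correspond to $m_n^\d(j)=A^\d_{n-j}/A_n^\d$ for $j\le n$ and $m_n^\d(j)=0$ for $j>n$, where $A_j^\d=\binom{j+\d}j$. The partial sums are the case $\d=0$. Put $\ell_n(\sigma)=n^\sigma$ for $\sigma>0$, $\ell_n(0)=\log n$, and $\ell_n(\sigma)=0$ for $\sigma<0$.

\begin{thm}\label{main}
Let $R$ span $V$, let $k_\a\ge0$, and let $\d\ge0$ and $n$ be large.
\begin{enumerate}
\item If $\d>\kappa$ and $\tau<1$, then $\Lambda(m_n^\d)\le C$, and the $(C,\d)$ means of every $f\in C(\TT)$ converge uniformly to $f$. In general,
$$\Lambda(m_n^\d)\le Cn^{\max\{\kappa-\d,\,\tau-1,\,0\}}(\log n)^C .$$
\item $\Lambda_0(m_n^\d)\ge c\,\ell_n(\kappa-\d)+c\,\ell_n(\tau_1-1)$.
\item If $k\not\equiv0$, the Lebesgue constants satisfy
$$cn^\kappa\le\Lambda_0(m_n^0)\le\Lambda(m_n^0)\le Cn^\kappa(\log n)^{s-1}.$$
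\end{enumerate}
\end{thm}

\begin{thm}\label{abel}
Let $\varphi\not\equiv0$ be a real Schwartz function on $[0,\infty)$, and let $m(j)=\varphi(j/n)$. Then $\Lambda_0(m)\ge c\,\ell_n(\tau_1-1)$ for large $n$.
\end{thm}

The choice $\varphi(x)=e^{-x}$ gives the Abel means.

\begin{proof}[Proof of the upper bounds]
With $\mathsf t=t+i/n$, Cauchy's formula gives, for all $j\ge0$,
\begin{equation}\label{ces}
m_n^\d(j)=\frac1{2\pi A_n^\d}\int_{-\pi}^\pi\frac{e^{i\mathsf t(j-n)}}{(1-e^{i\mathsf t})^{\d+1}}\,dt .
\end{equation}
The factor $e^{-j/n}$ in \eqref{ces} may be replaced by $\chi(j/n)$, where $\chi\in C_c^\infty(\RR)$ equals $e^{-x}$ on $[0,1]$. Therefore
$$m_n^\d(j)=\int_{-\pi}^\pi\varrho_n(t)e^{ijt}dt,\qquad|\varrho_n(t)|\le Cn(1+n|t|)^{-\d-1}.$$
We may insert $\psi(Y/L)$ with $L\asymp n$. Splitting the integral dyadically, we find that $\Lambda(m_n^\d)$ is at most a constant times the sum over $1/L\le T\le1/L_*$ of $(nT)^{-\d}$ times the bound in Corollary \ref{wavenorm}. This gives (1); convergence follows because it holds for polynomials.

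If $\d=0$ and $k\not\equiv0$, then $\kappa>\max\{\tau-1,0\}$. The sum is then dominated by the terms with $T\asymp1$, which gives the upper bound in (3).
\end{proof}

\subsection{Lower bounds}
Fix a proper face $F$. Choose $\eta$ generic in its normal cone, so that $R_\eta=R'$. Note that $\la\eta,\zeta\ra>0$, and let $r_0=\dim V^0$. Choose $\chi\in C_c^\infty(V^0)$ with $\chi\ge0$ and $\chi(0)>0$. Choose $\psi_1\in C_c^\infty(V')$ with $0\le\psi_1\le1$ and $\psi_1=1$ near $0$. Take their supports so small that their sum, translated by $\eta$, lies inside $B_\eta$. Put
$$H(y)=\sum_\l\chi(\l^0/n-\eta)\,\psi_1(z_\l'/n)\,m(N(\l))\,p^\eta_\l(0)\overline{p_\l^\eta(y)} .$$

\begin{lem}\label{rev}
For large $n$,
$$\int_\TT|H|\,\Delta'^2\prod_{\a\in R_+\setminus R'}(1+n|1-e^\a|)^{k_\a}\,dy\le C\Lambda_0(m).$$
\end{lem}

\begin{proof}
Let $z_\l\in nB_\eta$, and compare \eqref{eval} for $R$ and for $R_\eta$. The factors of the roots in $R_\eta$ agree. The factor of a root with $\la\a,\eta\ra>0$ is a quotient of Gamma functions of $\frac12\la z_\l,\a^\vee\ra$ plus constants, multiplied by a number depending on $\la z_\l-\l,\a^\vee\ra$. The product of the latter numbers does not depend on $\l$, because $G'$ permutes these roots and $z_\l-\l$ stays in one $G'$-orbit.

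Hence $p_\l(0)=\Gamma_\eta(z_\l)p_\l^\eta(0)$ for a smooth positive function $\Gamma_\eta$. Put $k_0=\sum_{\a\in R_+\setminus R'}k_\a$. By Stirling's formula,
$$\phi(z)=n^{k_0}\Gamma_\eta(z)^{-1}\chi\big((z^0-\rho_\eta)/n-\eta\big)\psi_1(z'/n)$$
is a bump of scale $n$, and $\CB_\phi^*\bar K=n^{k_0}\bar H$. The integral in the lemma is therefore at most $\int|\CB_\phi^*\bar K|\,\Delta_n^\eta\Delta_n$. By Proposition \ref{B}, this is at most $C\int|K|\Delta^2$.
\end{proof}

Near the origin we use the coordinates $y=y^0+y'$. For a smooth function $g$ on $\TT'$, put $c_{\l'}(g)=p'_{\l'}(0)\la g,p'_{\l'}\ra$, and abbreviate $z'=z'_{\l'}$. By \eqref{Nsplit}, there is a constant $c_0$ such that
\begin{align}\label{Theta}
\Theta(y^0)&:=\int_{\TT'}H(y^0+y')g(y')\Delta'(y')^2dy'\\
&=\sum_{\l'}\psi_1\Big(\frac{z'}n\Big)c_{\l'}(g)\sum_{\l^0}\chi\Big(\frac{\l^0}n-\eta\Big)e^{-i\la\l^0,y^0\ra}\,m\big(\la\l^0,\zeta\ra+N'(z')+c_0\big).\notag
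\end{align}
For each $\l'\in X'$, the inner sum runs over a coset of the lattice $X\cap V^0$.

\begin{lem}\label{test}
Let $g_1\in C_c^\infty(V')$ be nonnegative, nonzero, and supported off the root hyperplanes of $R'$. Let $T\ge1/n$ be small and $g=g_1(\cdot/T)$. Then
\begin{equation}\label{mom}
\sum_{\l'}|c_{\l'}(g)|(1+T|z'|)^M\le C_M .
\end{equation}
Let $J(t)=\sum\psi_1(z'/n)c_{\l'}(g)e^{itN'(z')}$. For each fixed bounded interval $I$ and $0\le\sigma\le T$,
\begin{equation}\label{anti}
\int_I|J(Tt+i\sigma)|\,dt\ge c .
\end{equation}
The same holds if the factor $\psi_1$ is omitted.
\end{lem}

\begin{proof}
The case $V'=0$ is trivial. Otherwise let $d'=\dim V'+2\sum_{\a\in R_+'}k_\a$. By \eqref{eval}, $\sum_{|z'|\le L}p'_{\l'}(0)^2\asymp L^{d'}$ for large $L$. By \eqref{Y}, any product of $j$ Cherednik operators applied to $g$ has norm $O(T^{d'/2-j})$. The Cauchy--Schwarz inequality gives \eqref{mom}. In particular, $J$ is holomorphic and bounded in the upper half plane.

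By \eqref{pos},
$$c_{\l'}(g)=p'_{\l'}(0)^2\big(1+O(T|z'|)\big)\int g\Delta'^2,$$
and the last integral is comparable to $T^{d'}$. Since $N'(z')\asymp|z'|$, it follows that
$$|J(iAT)|\ge cA^{-d'}-CA^{-d'-1}$$
when $A$ is large and $AT$ is small. Fix $A$ so that the right side is positive. The function $\log|J|$ is subharmonic and bounded above. On $TI+i\sigma$, the harmonic measure of the half plane $\operatorname{Im}t>\sigma$ at the point $iAT$ has density comparable to $1/T$. So the mean of $\log|J|$ over this interval is bounded below, and \eqref{anti} follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof that $\Lambda_0(m_n^\d)\ge c\,\ell_n(\kappa-\d)$]
Take a proper face $F$ with $\kappa(F)=\kappa$, and normalize $\la\eta,\zeta\ra=1$. Choose a point $\zeta+y_0'$ at which no root vanishes, except those that vanish on all of $F$. Support $g_1$ near $y_0'$. For a small $\epsilon>0$, consider the points
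$$y^0=\sigma\zeta+y^1/n,\qquad T\le\sigma\le(1+\epsilon)T,\quad y^1\in V^0\cap\zeta^\perp,\quad|y^1|\le\epsilon .$$
For these $y^0$, for $y'\in\operatorname{supp}g$ and for large $nT$, the product in Lemma \ref{rev} is at least $c(nT)^\kappa$.

Insert \eqref{ces} in \eqref{Theta}. Let $\check\chi(y)=\int\chi(\theta)e^{-\la\theta,\zeta\ra}e^{i\la\theta,y\ra}d\theta$. By Poisson summation,
$$\sum_{\l^0}\chi\Big(\frac{\l^0}n-\eta\Big)e^{-i\la\l^0,y^0\ra+i\mathsf t(\la\l^0,\zeta\ra-n)}
=cn^{r_0}e^{-in\la\eta,y^0\ra}\sum_v\theta_v\,\check\chi\big(n(t\zeta-y^0+v)\big).$$
Here $v$ runs over $2\pi(X\cap V^0)^*$, $|\theta_v|=1$ and $\theta_0=1$. The terms with $v\ne0$ are negligible unless $|t|$ is bounded below. By \eqref{mom}, they contribute $O(n^{r_0-1-\d})$ to $\Theta$.

Up to a unimodular factor, the term $v=0$ contributes
$$\frac{cn^{r_0}}{A_n^\d}\int_{-\pi}^\pi\Psi(t)\,\check\chi\big(n(t-\sigma)\zeta-y^1\big)dt,\qquad
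\Psi(t)=\frac{e^{i\mathsf tc_0}J(\mathsf t)}{(1-e^{i\mathsf t})^{\d+1}} .$$
By \eqref{mom}, $|\Psi'(t)|\le CT^{-\d-2}$ for $|t-\sigma|\le T/2$, and $|\Psi|\le Cn^{\d+1}$ everywhere. Moreover, $\int_\RR\check\chi(t\zeta-y^1)dt$ is a constant times $\int_{\zeta^\perp}\chi(\theta)e^{-i\la\theta,y^1\ra}d\theta$, which is bounded away from $0$. Replacing $\Psi(t)$ by $\Psi(\sigma)$, we obtain
$$|\Theta(y^0)|\ge n^{r_0-1-\d}T^{-\d-1}\Big(c|J(\sigma+i/n)|-\frac C{nT}-CT\Big).$$

Now integrate in $y^0$ and use \eqref{anti}. For $C_1/n\le T\le1/C_1$, with $C_1$ large, the region considered contributes at least $c(nT)^{\kappa-\d}$ to the integral in Lemma \ref{rev}. The regions belonging to different dyadic $T$ are disjoint. Summing over $T$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abel} and of the bound $\ell_n(\tau_1-1)$]
We may assume $\tau_1\ge1$. For $\d=0$ the bound follows from the preceding one, since $\tau_1\le\kappa$. In the remaining cases, $m$ extends to a smooth function on an interval about $\sigma_0n$, of length comparable to $n$, on which
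$$|m'|\asymp1/n,\qquad|m^{(j)}|\le C_jn^{-j}.$$
For $m_n^\d$ with $\d>0$ take $\sigma_0=\frac12$ and use Stirling's formula. In Theorem \ref{abel} take $\sigma_0>0$ with $\varphi'(\sigma_0)\neq0$.

Let $F$ be an edge with $\tau(F)=\tau_1$, and normalize $\la\eta,\zeta\ra=\sigma_0$. Then $V'$ is a line and $N'(z')=\beta|z'|$ with $\beta>0$. Support $g_1$ in $[2,3]$. By \eqref{anti} without $\psi_1$, there is $t\in[0,T/2\beta]$ such that $|\sum c_{\l'}(g)e^{itN'(z')}|\ge c$.

The operator $\cos(tN'(Y'))=\cos(t\beta Y')$ moves supports by at most $T/2$, by Lemma \ref{smooth}. Hence $\sum c_{\l'}(g)\cos(tN'(z'))=0$. For the same reason,
$$\tilde g=\frac1T\int_0^t\cos(\sigma\beta Y')g\,d\sigma$$
is supported in $\frac32T\le|y'|\le\frac72T$. It satisfies \eqref{mom}, so it is bounded, by \eqref{pos}. Furthermore,
$$\sum c_{\l'}(\tilde g)=0,\qquad
\Big|\sum N'(z')c_{\l'}(\tilde g)\Big|=\frac1T\Big|\sum c_{\l'}(g)\sin(tN'(z'))\Big|\ge\frac cT .$$

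Use $\tilde g$ in \eqref{Theta}, and expand $m$ to first order about $\la\l^0,\zeta\ra+c_0$. By \eqref{mom}, the remainder contributes $O(n^{r_0}(nT)^{-2})$. For the two main terms, Poisson summation replaces the inner sum by an integral independent of $\l'$, with an error smaller than any power of $n$. The factor $\psi_1$ may then be dropped, again with error $O(n^{r_0}(nT)^{-2})$. The term of order zero vanishes. The term of order one gives
$$|\Theta(y^0)|\ge cn^{r_0}(nT)^{-1}\qquad\hbox{for }|y^0|\le\epsilon/n,\quad C_1/n\le T\le1/C_1 .$$

For these $y^0$ and for $y'\in\operatorname{supp}\tilde g$, the product in Lemma \ref{rev} is at least $c(nT)^{\tau_1}$. So this region contributes at least $c(nT)^{\tau_1-1}$. The regions for dyadic $T$ have bounded overlap, and summation completes the proof of both theorems.
\end{proof}

\subsection{Special weight functions}
\begin{cor}\label{iff}
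In the following cases, the $(C,\d)$ means converge uniformly for every invariant continuous function exactly under the stated condition.
\begin{enumerate}
\item If $r=2$, the condition is $\d>\kappa$ and $\tau<1$.
\item If all $k_\a\ge\frac12$, the condition is that every irreducible component of $R$ has rank one and $\d>\sum_{\a\in R_+}k_\a$.
\end{enumerate}
\end{cor}

\begin{proof}
By the uniform boundedness principle, convergence is equivalent to boundedness. In rank two, $\tau=\tau_1$, which proves (1). If all components have rank one, then $\CO$ is a box, $\tau=0$ and $\kappa=\sum_{R_+}k_\a$. Otherwise, some edge is parallel to a root $\beta$ in a component of higher rank. That component contains a root $\a$ neither parallel nor orthogonal to $\beta$. The roots $\a$ and $s_\beta\a$ give $\tau_1\ge1$.
\end{proof}

The spherical functions of a simply connected compact symmetric space are Jacobi polynomials whose multiplicities are half the dimensions of the root spaces \cite{HS}. The norm of a summation operator on all continuous functions on the space is then $\Lambda_0(m)$. So Theorem \ref{main} gives the growth exponent of the Lebesgue constants there. By Corollary \ref{iff}, Fej\'er's theorem for summation by degree holds only on products of spaces of rank one.

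We return to the weight functions of the introduction.

\begin{thm}\label{koorn}
Let $a,b,\g\ge-\frac12$, and define $a_*,\kappa$ by \eqref{k2}. For both $W_{a,b,\g}$ and $\CW_{a,b,\g}$, the $(C,\d)$ means in total degree converge uniformly for every continuous function if and only if $a_*<0$ and $\d>\kappa$. The Lebesgue constants are of exact order $n^\kappa$ if $a_*\ne\g$. They lie between $cn^\kappa$ and $Cn^\kappa\log n$ if $a_*=\g>-\frac12$.
\end{thm}

\begin{proof}
Put $u=\cos x_1+\cos x_2$ and $v=\cos x_1\cos x_2$. The translation by $(\pi,\pi)$ interchanges $a$ and $b$, so we may assume $a\ge b$. Then $W_{a,b,\g}\,du\,dv$ becomes a multiple of $\Delta^2dx$, for $R=BC_2$, $X=\ZZ^2$ and
$$k_{e_i}=a-b,\qquad k_{2e_i}=b+\tfrac12,\qquad k_{e_1\pm e_2}=\g+\tfrac12 .$$
The total degree corresponds to $\xi=e_1$. At a vertex of $\CO$, $\kappa(F)=a+2\g+\frac32$. On an edge, $\kappa(F)=2a+\g+\frac32$ and $\tau(F)=2a+1$. So Theorem \ref{main} gives the assertions for $W_{a,b,\g}$.

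On the square, split $f$ according to its symmetry under $(x,y)\mapsto\pm(y,x)$. The four parts have the form
$$Q\,f_{ij}(2xy,x^2+y^2-1),\qquad Q=(x-y)^i(x+y)^j,\quad i,j\in\{0,1\}.$$
By \cite[Theorem 4.4]{X}, the component of degree $2l+i+j$ of such a part is $Q$ times the component of degree $l$ of $f_{ij}$ for the weight $W_{a+i,b+j,\g}$. The part with $i=j=0$ gives the lower bounds, by Theorem \ref{main} with $\xi=2e_1$.

For the upper bounds, apply Proposition \ref{wave} with the parameters $(a+i,b+j,\g)$ and with $2t$ in place of $t$. Raising the parameters multiplies $\Delta$ by a constant times $|Q|$. It does not increase $\omega_\mu$ by more than a constant factor, since the part of $\omega_\mu$ that depends on $a,b$ is comparable to
$$\prod_{l=1,2}\min\{1,\mu_{e_l}|1-e^{ix_l}|\}^{a+1/2}\min\{1,\mu_{e_l}|1+e^{ix_l}|\}^{b+1/2}.$$
This expression also shows that the translation by $(\pi,\pi)$ causes no difficulty if $b+j>a+i$. Hence the operators $QUQ^{-1}$ satisfy \eqref{norm} with the multiplicities of $(a,b,\g)$. The rest of the proof of the upper bounds is unchanged.
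\end{proof}

For $\g=-\frac12$ and $a_*>-\frac12$ the order is $n^{2a_*+1}$, the square of the Lebesgue constant in one variable. This is the bound given by the proof of \cite[Theorem 5.6]{X}; the square is missing from the statements of Theorems 5.6 and 5.9 there.

\begin{cor}
Let $d\ge3$, and consider orthogonal expansions in total degree with respect to Lebesgue measure on
$$\mathcal C=\{(s,y)\in\RR\times\RR^{d-1}:|s|+|y|\le1\}.$$
For every $\d\ge0$, the norm of the $n$th $(C,\d)$ mean on $C(\mathcal C)$ is at least $c\,\ell_n(d-3)$. The same is true of the Abel means $\sum e^{-j/n}\proj_j$. In particular, there is a continuous function on $\mathcal C$ whose expansion is not uniformly summable by a Ces\`aro method of any order.
\end{cor}

\begin{proof}
The projections commute with rotations of $y$. In the variables $x_{1,2}=s\pm|y|$, the rotation invariant polynomials are the symmetric polynomials, with the same total degree. Lebesgue measure becomes a multiple of $|x_1-x_2|^{d-2}dx_1dx_2$ on $[-1,1]^2$. This is $\CW_{a,b,\g}$ with $a=(d-3)/2$, $b=-\frac12$ and $\g=0$.

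The symmetric functions contain the part $i=j=0$ of the preceding proof, and $\tau_1=d-2$. Theorems \ref{main} and \ref{abel} give the lower bounds. Applying the principle of condensation of singularities to the integer orders gives a single function, which then fails for every order.
\end{proof}

\end{document}
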